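# A sharp criterion for the validity of the NLS approximation of localized pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the nonlinear Schrödinger (NLS) equation correctly describes a localized wave packet in a medium with three-wave resonances. We treat semilinear dispersive systems without long-wave resonance, in every dimension. If the envelope traps no resonant waves, the approximation holds on the full NLS time scale, even when every plane wave with the same carrier is unstable. If the envelope traps a growing mode, the approximation fails for generic Schwartz data, long before that time scale. For resonant pairs the criterion is a Zakharov–Shabat eigenvalue problem, and for unchirped pulses the threshold is pulse area $\pi/2$.

## 1. Introduction

Consider
$$\partial_tu+iP(D)u=Q(u,u)+F_3(u,u,u)+\cdots,\qquad u(t,x)\in\mathbb R^n,\quad x\in\mathbb R^d. \tag{1}$$
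The Hermitian matrix $P(\xi)=-\overline{P(-\xi)}$ is smooth, with derivatives of polynomial growth. The right side is a finite sum of symmetric multilinear Fourier multipliers that preserve real functions. Their symbols are bounded with all derivatives. This class includes symmetric hyperbolic systems with polynomial nonlinearity, and Klein–Gordon systems.

Let $\omega$ be a simple eigenvalue of $P(k)$, with eigenvector $\mathbf e$, continuation $\omega(\xi)$ and group velocity $c=\nabla\omega(k)$. We take the polarized data of Colin and Lannes [CL]:
$$u(0,x)=\varepsilon\,(a_0\mathbf e+\varepsilon b)(\varepsilon x)\,e^{ik\cdot x}+\mathrm{c.c.},\qquad a_0\in\mathcal S(\mathbb R^d),\quad b\in\mathcal S(\mathbb R^d;\mathbb C^n). \tag{2}$$
The NLS approximation is
$$u_{\rm NLS}=\varepsilon\,a\big(\varepsilon^2t,\varepsilon(x-ct)\big)\,\mathbf e\,e^{i(k\cdot x-\omega t)}+\mathrm{c.c.},$$
$$\partial_Ta+\tfrac i2\,D\cdot\omega''(k)D\,a=\varkappa|a|^2a,\qquad a(0)=a_0, \tag{3}$$
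with $\varkappa$ given in Section 7. The question is whether $u\approx u_{\rm NLS}$ for times of order $\varepsilon^{-2}$.

**Known results.** When $Q=0$ the answer is yes [KSM]. Colin and Lannes [CL] quantified this and proved the "practical rule" that an envelope description holds when the envelope varies slowly on the scale of a wavelength. When $Q\ne0$, the carrier can amplify resonant waves at rate $\varepsilon$, which allows growth by a factor $e^{C/\varepsilon}$.

- The approximation holds if resonances are absent or transparent. See Kalyakin [K] and, for a recent account in the setting of [CL], Logioti, Meng and Schneider [LMS].
- It holds if the resonances are stable for a plane-wave carrier: Schneider [S], and Düll [D] for water waves.
- Unstable resonances can be tolerated for analytic data, on a time interval limited by the width of analyticity [DHSZ].
- For spatially periodic solutions, unstable resonances can make it fail [S, SSZ].
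- Lu and Texier [LT] gave an almost sharp stability criterion at larger amplitudes, where growth is faster than transport and localization plays no role.

Schneider [S] argued heuristically that localized pulses should survive unstable resonances, because the resonant waves leave the pulse. Cummings [C] used differences of group velocity to treat resonances in a Klein–Gordon–Zakharov system. Haas and Schneider [HS] proved failure on the line for a different approximation, the $N$-wave system. To my knowledge, there has been no general validity theorem for non-analytic localized pulses with unstable resonances, and no proof that such resonances can destroy the NLS approximation of a localized pulse.

We prove both, with a sharp dividing line. Schneider's expectation is correct below an $\varepsilon$-independent threshold and false above it.

## 2. Results

Let $\mathcal C=\{(\lambda,\xi):\lambda\in\operatorname{spec}P(\xi)\}$ and $\beta=(\omega,k)$. The resonant set is
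$$\mathcal R=\{\gamma\in\mathcal C:\ \gamma+\beta\in\mathcal C\ \text{ or }\ \gamma-\beta\in\mathcal C\}.$$
We assume the following.

**(H1)** For some $c_0>0$, $\operatorname{dist}\big(\operatorname{spec}P(\xi+k')-\omega,\operatorname{spec}P(\xi)\big)\ge c_0$ whenever $|\xi|\ge1/c_0$ and $|k'-k|\le c_0$.

**(H2)** $3\beta\notin\mathcal C$. For $p,q\in\mathbb Z$, no eigenvalue of $P((p+q)k)$ is the sum of an eigenvalue of $P(pk)$ and one of $P(qk)$.

**(H3)** At each point of $\mathcal R$ the eigenvalue is simple and its group velocity differs from $c$.

It follows that $\mathcal R$ is compact, that $0,2\beta\notin\mathcal C$, and that no point of $\mathcal R$ has its wave vector in $k\mathbb Z$.

A *chain* is a maximal progression $(\lambda_p,\xi_p)=(\lambda_0,\xi_0)+p\beta$, $0\le p\le\ell$, in $\mathcal C$, with $\ell\ge1$. It is a *pair* if $\ell=1$. The chains partition $\mathcal R$ and have bounded length. Let $\mathbf e_p$ be unit eigenvectors along a chain, and let $v_p$ be the group velocities minus $c$. Put $\mathbf e_+=\mathbf e$, $\mathbf e_-=\bar{\mathbf e}$ and
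$$B_\pm(\xi)=2Q(\pm k,\xi)[\mathbf e_\pm,\cdot\,],\qquad q_p^\pm=\mathbf e_p^*B_\pm(\xi_{p\mp1})\mathbf e_{p\mp1}.$$
An envelope $a\in\mathcal S$ defines the matrix potential
$$(Vw)_p=a\,q_p^+w_{p-1}+\bar a\,q_p^-w_{p+1},\qquad w_{-1}=w_{\ell+1}=0.$$

Call the chain *trapping* if $0$ is in the convex hull of the $v_p$, and *escaping* otherwise. Our last hypothesis is one of general position. By (H3) it is automatic for pairs.

**(H4)** In a trapping chain the $v_p$ are affinely independent, and $0$ leaves their convex hull if either $v_0$ or $v_\ell$ is removed.

**Definition.** Take a trapping chain, let $Y=\operatorname{span}\{v_p\}$, and let $X_0\in Y^\perp$. A *trapped mode* with exponent $z$, $\operatorname{Re}z\ge0$, is a nonzero $\varphi:X_0+Y\to\mathbb C^{\ell+1}$ with $\langle X\rangle^{-2}\varphi\in L^2$ and
$$\varphi_p(X)=\int_0^\infty e^{-zs}(V\varphi)_p(X-sv_p)\,ds. \tag{4}$$
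Thus $(z+v_p\cdot\nabla)\varphi_p=(V\varphi)_p$, with no incoming wave. The envelope is *stable* if it has no trapped mode. It is *unstable* if it has one with $\operatorname{Re}z>0$, and *marginal* otherwise.

In particular, if every chain escapes, every envelope is stable, whatever its size.

**Theorem 1.** *Assume (H1)–(H4), and let $a\in C^\infty([0,T_0];\mathcal S)$ solve (3).*

*(i) Suppose $a(T)$ is stable for all $T\in[0,T_0]$. Then for every $b$ there are $C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, the solution of (1)–(2) exists on $[0,T_0/\varepsilon^2]$ and*
$$\sup_{0\le t\le T_0/\varepsilon^2}\|u(t)-u_{\rm NLS}(t)\|_{L^\infty}\le C\varepsilon^2 .$$
*If only $a_0$ is assumed stable, this holds with some smaller $T_0>0$.*

*(ii) Suppose $a_0$ is unstable. Then there is $c_*>0$ such that, for every $b$ in a dense $G_\delta$ subset of $\mathcal S(\mathbb R^d;\mathbb C^n)$, there are $\varepsilon_j\to0$ and times $t_j\le\varepsilon_j^{-1}|\log\varepsilon_j|^2$, within the lifespan of the solution, with*
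$$\|u(t_j)-u_{\rm NLS}(t_j)\|_{L^\infty}>c_*\varepsilon_j .$$

In (ii) the error is of the same order as the pulse, and the profiles $a_0,b$ do not depend on $\varepsilon$.

For pairs the criterion is explicit. A pair is trapping exactly when $v_0$ and $v_1$ point in opposite directions. Set
$$g=\frac{q_1^+q_0^-}{|v_0||v_1|},\qquad f(y)=a\Big(X_0+y\frac{v_1}{|v_1|}\Big),\qquad \mathrm{Area}=|g|^{1/2}\int_{\mathbb R}|f|\,dy .$$
For $\operatorname{Re}\zeta\ge0$ let $\Delta(\zeta)=J_0(+\infty)$, where
$$J_0'=-g\bar fJ_1,\qquad J_1'=-\zeta J_1+fJ_0,\qquad (J_0,J_1)(-\infty)=(1,0). \tag{5}$$

**Theorem 2.** *For a trapping pair and a line $X_0+Y$:*

*(a) There is a trapped mode with exponent $z$ if and only if $\Delta(z/|v_0|+z/|v_1|)=0$.*

*(b) There is none if $g\le0$, or if $\mathrm{Area}<\pi/2$.*

*(c) There is one with $\operatorname{Re}z>0$ if $g>0$, $\mathrm{Area}>\pi/2$, and $f=e^{i(\alpha_0+\alpha_1y)}|f|$ with $\alpha_0,\alpha_1$ real.*

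*(d) If all trapping chains are pairs with real $g$, the marginal envelopes are nowhere dense in $\mathcal S$.*

The area is invariant under $a\mapsto s\,a(s\,\cdot)$, which amounts to changing $\varepsilon$. So quadratic media need a second practical rule, and unlike the rule of [CL] it cannot be met by taking $\varepsilon$ small. Section 10 gives a Raman model in which every envelope is stable, and a model in which NLS is right for all its solitons or for none of them.

**Credit and scope.** The amplification mechanism and the number $\pi/2$ are known in physics for reduced transport equations [KRB, LPT]. The spectral facts in Theorem 2 are essentially classical [KS, BC]; we include short proofs. The new result is Theorem 1. Its core is a bound for the full linearized flow that is uniform over $\varepsilon^{-1}$ crossing times of the pulse. We obtain it by combining normal forms with Kato smoothing [Ka]. We do not treat quasilinear equations or long-wave resonances ($\det P(0)=0$), so water waves and the Maxwell–Lorentz system of [CL] are not covered.

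## 3. Scaling, spaces and normal forms

Passing to a moving frame, we assume $c=0$ in Sections 3–8. Put $\tau=\varepsilon t$, $X=\varepsilon x$, $u=\varepsilon W$ and $\theta=(k\cdot X-\omega\tau)/\varepsilon$. Then
$$\mathcal PW=Q(W,W)+\varepsilon F_3(W,W,W)+\cdots,\qquad \mathcal P=\partial_\tau+\tfrac i\varepsilon P(\varepsilon D). \tag{6}$$
All symbols are now evaluated at $\xi=\varepsilon\eta$, where $\eta$ is dual to $X$. The approximation is $W_0=a(\varepsilon\tau,X)\mathbf e\,e^{i\theta}+\mathrm{c.c.}$, for $0\le\tau\le T_0/\varepsilon$.

Define spaces $\mathcal X_s$, $s\ge0$, by
$$\|f\|_s=\sum_{m\in\mathbb Z^d}\|\Omega^s\hat f\|_{L^2(m+[0,1)^d)},\qquad \Omega(\eta)=1+\min_{p\in\mathbb Z}\big(|p|+|\eta-pk/\varepsilon|\big).$$
We have $\Omega(\eta+\eta')\le\Omega(\eta)\Omega(\eta')$ and $\|\Omega^s\hat f\|_{L^1}\le\|f\|_s$. Hence, uniformly in $\varepsilon$:

- $\mathcal X_0\subset L^\infty$, and multiplication by any $e^{i\eta\cdot X}$ is bounded on $\mathcal X_0$;
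- multilinear multipliers with bounded measurable symbols are bounded on $\mathcal X_s$;
- for fixed $p$ and $f\in\mathcal S$, the function $fe^{ip\theta}$ is bounded in every $\mathcal X_s$.

The free flow is isometric on $\mathcal X_s$, so (6) is locally well posed there. Equations are understood in Duhamel form.

The linearization of (6) at $W_0$ is, to leading order, $\mathcal Pw=\mathcal Bw$, where $\mathcal Bw=2Q(W_0,w)$. Write $a_+=a$, $a_-=\bar a$, and normalize $\widehat{fg}=\hat f*\hat g$. For a bounded matrix symbol $K$ define
$$\widehat{\mathrm{Op}_\pm(K)w}(\eta)=e^{\mp i\omega\tau/\varepsilon}\int\hat a_\pm(\varepsilon\tau,\eta-\eta'\mp k/\varepsilon)\,K(\varepsilon\eta,\varepsilon\eta')\,\hat w(\eta')\,d\eta'.$$
This operator is bounded on every $\mathcal X_s$. It is $O(\varepsilon)$ if $|K(\xi,\xi')|\le C|\xi-\xi'\mp k|$. So, for each fixed $r>0$,
$$\mathcal B=\sum_\pm\mathrm{Op}_\pm\big(\mathbf 1_{|\xi-\xi'\mp k|<r}\,B_\pm(\xi')\big)+O(\varepsilon). \tag{7}$$

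Let $\pi_\lambda(\xi)$ be the eigenprojections of $P(\xi)$. Call $\mathrm{Op}_\pm(K)$ *nonresonant* if, for some $c_1>0$, $\pi_\lambda(\xi)K(\xi,\xi')\pi_{\lambda'}(\xi')=0$ whenever $|\lambda-\lambda'\mp\omega|<c_1$. In that case
$$\mathcal N=\mathrm{Op}_\pm\Big(\sum_{\lambda,\lambda'}\frac{\pi_\lambda K\pi_{\lambda'}}{i(\lambda-\lambda'\mp\omega)}\Big)$$
is bounded, and differentiation gives
$$\mathcal P(\varepsilon\mathcal Nw)=\mathrm{Op}_\pm(K)w+\varepsilon\mathcal N\mathcal Pw+O(\varepsilon^2)w. \tag{8}$$
The last term comes from $\partial_Ta$.

**Lemma 3.** *Let $\chi(\lambda,\xi)$ be a bounded Borel function vanishing near $\mathcal R$, and let $\Psi=\chi(P(\varepsilon D),\varepsilon D)$. There is $\mathcal N=O(1)$ such that, on every $\mathcal X_s$,*
$$\mathcal P(\varepsilon\mathcal Nw)=\Psi\mathcal Bw+\varepsilon\mathcal N\mathcal Pw+O(\varepsilon)w .$$

*Proof.* Let $(\lambda,\xi)\in\mathcal C\cap\operatorname{supp}\chi$ and $(\lambda',\xi')\in\mathcal C$, with $|\xi-\xi'\mp k|<r$. If $r$ is small, $|\lambda-\lambda'\mp\omega|$ is bounded below: by (H1) for large $\xi$, and by compactness for bounded $\xi$. Apply (7) and (8). ∎

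## 4. The limiting transport operators

In Sections 4 and 5, $\|\cdot\|$ is the $L^2$ norm or operator norm, and $G=\langle X\rangle^{-2}$. For a chain, a fixed envelope and detunings $\delta\in\mathbb R^{\ell+1}$, let
$$L_\delta=-\operatorname{diag}(v_p\cdot\nabla+i\delta_p)+V .$$

**Proposition 4.** *Let $\mu\ge0$, and suppose there is no trapped mode with $\operatorname{Re}z\ge\mu$. Then for each chain, $\{\operatorname{Re}z>\mu\}$ lies in the resolvent set of every $L_\delta$, and*
$$\sup_\delta\ \sup_{\operatorname{Re}z>\mu}\|G(z-L_\delta)^{-1}G\|<\infty. \tag{9}$$
*Moreover, every unstable envelope has a trapped mode whose exponent has maximal real part, and this mode is a Schwartz function on $X_0+Y$.*

*Proof.* **Step 1: escaping systems.** Suppose $0\notin\operatorname{conv}\{v_p\}$. Choose a unit vector $\nu$ with $v_p\cdot\nu>0$ for all $p$, and a bounded function $\Theta$ with $\Theta'(s)=A\langle s\rangle^{-2}$. Since $|V|\le C\langle X\cdot\nu\rangle^{-2}$, integration by parts gives, for large $A$ and $\operatorname{Re}z>0$,
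$$\operatorname{Re}\int e^{-\Theta(X\cdot\nu)}(z-L_\delta)w\cdot\bar w\ \gtrsim\ \operatorname{Re}z\,\|w\|^2+\|Gw\|^2 .$$
As $L_\delta$ is a bounded perturbation of a skew-adjoint operator, the right half-plane lies in its resolvent set. Also,
$$\|Gw\|\le C\|G^{-1}(z-L_\delta)w\|. \tag{10}$$
This proves (9) for escaping chains. By (H4), the argument also applies to a trapping chain with any one wave deleted, since what remains is a direct sum of at most two escaping systems.

**Step 2: reduction to $Y$.** For a trapping chain, affine independence lets us write $\delta_p=v_p\cdot\eta+\delta'$. Conjugating by $e^{i\eta\cdot X}$ and shifting $\operatorname{Im}z$ reduces us to $\delta=0$. The operator is then a direct integral of operators $L$ on $L^2(Y)$, with potentials $V(X_0+\cdot)$. It suffices to prove uniform bounds for these, with $G=\langle y\rangle^{-2}$, $y\in Y$.

Let $R_0(z)$ be the free resolvent, so that (4) reads $\varphi=R_0(z)V\varphi$. We have $G(y)G(y-sv_p)\le C\langle s\rangle^{-2}$. Hence $GR_0(z)G$ is uniformly bounded on $\operatorname{Re}z\ge0$, and is norm continuous in $z$ and in the velocities.

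**Step 3: compactness.** Let $L_j$ be operators as in Step 2, for arbitrary trapping chains and base points $X_j$. Suppose that
$$\operatorname{Re}z_j>0,\qquad(z_j-L_j)w_j=f_j,\qquad\|Gw_j\|=1,\qquad\|G^{-1}f_j\|\to0 .$$
We claim that a subsequence of $z_j$ converges to the exponent of a trapped mode.

After extraction, the chains and their eigenvectors converge. The limit points are consecutive points of a chain, and $0$ is in the convex hull of their velocities. By (H4) they form a whole trapping chain. The spaces $Y_j$ have dimension $\ell$ and converge to its space $Y$. We identify them with $Y$ by rotations tending to the identity. The constants below are then independent of $j$. From
$$w_j=R_0(z_j)(V_jw_j+f_j) \tag{11}$$
we see that $X_j$ and $\operatorname{Re}z_j$ are bounded. Otherwise $G^{-1}V_jG^{-1}$ or $GR_0(z_j)G$ would tend to zero along a subsequence.

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $\Lambda\ge1$ put
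$$A_p=\chi\big((v_p\cdot D+\operatorname{Im}z_j)/\Lambda\big).$$
This is an average of modulated translations by $sv_p/\Lambda$ against a Schwartz function of $s$. So it is uniformly bounded on the weighted spaces, and $\|G^{-1}[A_p,V_j]G^{-1}\|\le C/\Lambda$. Therefore $w'=(1-A_p)w_j$ satisfies
$$\|G^{-1}(z_j-L_j)w'\|\le C/\Lambda+o(1).$$
Its $p$-th component has $L^2$ norm at most $C/\Lambda$, because $(z_j+v_p\cdot\nabla)(w_j)_p$ is bounded in $L^2$. Treat this component as a source, and apply (10) to the chain with the $p$-th wave deleted. We get $\|Gw'\|\le C/\Lambda+o(1)$. Consequently
$$\|G(1-A_0\cdots A_\ell)w_j\|\le C/\Lambda+o(1). \tag{12}$$

On the support of the symbol of $A_0\cdots A_\ell$, we have $|v_p\cdot\eta+\operatorname{Im}z_j|\le C\Lambda$ for all $p$. A convex combination gives $|\operatorname{Im}z_j|\le C\Lambda$. Since the $v_p$ span $Y$, also $|\eta|\le C\Lambda$. So (12) shows that $z_j$ is bounded and that $w_j$ is precompact in $L^2_{\rm loc}$. Along a subsequence, $G^{-1}V_jw_j$ therefore converges in $L^2$, and by (11) so does $Gw_j$. The limit is nonzero and solves (4). This proves the claim.

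**Step 4: conclusion.** If no trapped mode has $\operatorname{Re}z\ge\mu$, Step 3 gives (10) for $L$, uniformly in $X_0$ and in $\operatorname{Re}z>\mu$. Where the resolvent $R$ of $L$ exists in this half-plane, the identity
$$R=R_0+R_0VR_0+R_0VRVR_0$$
bounds it by $C\big((\operatorname{Re}z)^{-1}+(\operatorname{Re}z)^{-2}\big)$. By connectedness it exists on the whole half-plane. This proves (9).

Trapped modes with $\operatorname{Re}z>0$ are $L^2$ eigenfunctions. Step 3 with $f_j=0$ shows that the supremum of their $\operatorname{Re}z$ is attained.

Suppose such a mode $\varphi$ lies in $H^l$, and fix $p$. The equation gives $v_p\cdot\nabla\varphi_p\in H^l$. The other components equal $(z-L')^{-1}V_{\cdot p}\varphi_p$, where $L'$ is $L$ with the $p$-th wave deleted. Commutators of derivatives with $L'$ are multiplications by derivatives of $V$. Hence this resolvent preserves $\{f\in H^l:v_p\cdot\nabla f\in H^l\}$. So $v_p\cdot\nabla\varphi\in H^l$ for every $p$, and $\varphi\in H^{l+1}$. By induction $V\varphi\in\mathcal S$, and (4) gives $\varphi\in\mathcal S$. ∎

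## 5. A bound that survives dispersion

Over times $\tau\sim\varepsilon^{-1}$, the true flow is not close to any one flow $e^{\tau L_\delta}$. The next proposition needs closeness only while a wave is crossing the pulse.

**Proposition 5.** *Suppose a chain satisfies the resolvent conclusion (9) of Proposition 4. There are $\kappa,C>0$ with the following property. Let $h=\operatorname{diag}(h_p)$ be real and smooth, with*
$$|\nabla h_p-v_p|\le\kappa,\qquad|\partial^\alpha h_p|\le1\quad(|\alpha|=2,3).$$
*Let $E(\tau)$ have a Fourier kernel, continuous in $\tau$, with*
$$|\partial^\alpha_{\eta,\eta'}E(\tau;\eta,\eta')|\le\kappa\langle\eta-\eta'\rangle^{-2d-2}\quad(|\alpha|\le4).$$
*Then solutions of $\partial_\tau w+ih(D)w=(V+E(\tau))w$ satisfy*
$$\|w(\tau)\|_0\le Ce^{\mu(\tau-\tau')}\|w(\tau')\|_0\qquad(\tau\ge\tau').$$

*Proof.* Take $\tau'=0$ and work on an arbitrary finite time interval. Write $\|\cdot\|_{L^2L^2}$ for the space-time norm on it.

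Let $\chi_m(\eta)=\chi(\eta/\Lambda-m)$, $m\in\mathbb Z^d$, be a smooth, compactly supported partition of unity, with $\Lambda\ge1$. Let $\tilde\chi_m$ be similar cutoffs, equal to $1$ on $\operatorname{supp}\chi_m$. Then $w_m=e^{-\mu\tau}\chi_m(D)w$ solves
$$(\partial_\tau+\mu+ih(D))w_m=F_m:=Vw_m+f_m,\qquad f_m=\sum_{m'}\big([\chi_m,V]+\chi_mE\big)\tilde\chi_{m'}w_{m'} .$$
Note that $\tilde\chi_mF_m=F_m$.

**One frequency cube.** For small $\kappa$, the derivative of $h_p$ in the direction $v_p$ is at least $|v_p|/2$. Also $\widehat{Gf}\in H^2$ for $f\in L^2$. Two integrations by parts in $\eta$ therefore give
$$\|Ge^{-i\tau h(D)}G\|+\|Ge^{-i\tau h(D)}\tilde\chi_mG\|\le C\langle\tau\rangle^{-2}. \tag{13}$$
By the $TT^*$ argument,
$$\|Ge^{-i\tau h(D)}f\|_{L^2L^2}\le C\|f\|. \tag{14}$$

Choose $\delta$ so that $h_p^0(\eta)=v_p\cdot\eta+\delta_p$ equals $h_p$ at $\eta=\Lambda m$. Then $|h-h^0|\le C\kappa\Lambda$ on $\operatorname{supp}\tilde\chi_m$. Let $K_0,K_1,K_L$ be the causal time convolutions with $e^{-\mu\tau}$ times
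$$Ge^{-i\tau h^0(D)}G,\qquad G\big(e^{-i\tau h(D)}-e^{-i\tau h^0(D)}\big)\tilde\chi_mG,\qquad Ge^{\tau L_\delta}G,$$
respectively. By (13), which also holds for $h^0$, the norm of $K_1$ on $L^2L^2$ is at most
$$C\int_0^\infty\min(\kappa\Lambda\tau,\langle\tau\rangle^{-2})\,d\tau\le C(\kappa\Lambda)^{1/3}.$$
By (9) and the Paley–Wiener theorem, $K_L$ is bounded on $L^2L^2$, uniformly in $\delta$. Put $\tilde V=G^{-1}VG^{-1}$. Duhamel's formula gives $K_L=K_0+K_L\tilde VK_0$, that is,
$$(1+K_L\tilde V)(1-K_0\tilde V)=1.$$

The equation for $w_m$ reads
$$Gw_m=Ge^{-\mu\tau-i\tau h(D)}w_m(0)+(K_0+K_1)\big(\tilde VGw_m+G^{-1}f_m\big).$$
Move $K_0\tilde VGw_m$ to the left and apply $1+K_L\tilde V$. If $\kappa\Lambda$ is small, the term $K_1\tilde VGw_m$ can be absorbed. This bounds $Gw_m$, and hence $G^{-1}F_m$, in $L^2L^2$. Using also the dual of (14), we obtain
$$\sup_\tau\|w_m\|+\|Gw_m\|_{L^2L^2}\le C_1\big(\|w_m(0)\|+\|G^{-1}f_m\|_{L^2L^2}\big). \tag{15}$$
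The constant $C_1$ is independent of $m,\Lambda,\kappa$ and the time interval.

**Summation.** The Fourier kernel of $[\chi_m,V]$ is $(\chi_m(\eta)-\chi_m(\eta'))\hat V(\eta-\eta')$, and $G^{-1}$ acts as $1-\Delta_\eta$. Schur's test gives
$$\big\|G^{-1}\big([\chi_m,V]+\chi_mE\big)\tilde\chi_{m'}G^{-1}\big\|\le C(\Lambda^{-1}+\kappa)\langle m-m'\rangle^{-d-1}.$$
Hence
$$\sum_m\|G^{-1}f_m\|_{L^2L^2}\le C(\Lambda^{-1}+\kappa)\sum_m\|Gw_m\|_{L^2L^2}.$$
The last sum is finite, by Duhamel's formula and the boundedness of $V+E$ on $\mathcal X_0$. Choose first $\Lambda$ large, then $\kappa$ small, and sum (15) over $m$. For fixed $\Lambda$, the norm $\sum_m\|\chi_m(D)\,\cdot\,\|$ is equivalent to $\|\cdot\|_0$. ∎

## 6. The linearized flow

**Proposition 6.** *Let $\mu\ge0$, and suppose $a(T_1)$ has no trapped mode with $\operatorname{Re}z\ge\mu$. There are a relatively open interval $I\subset[0,T_0]$ containing $T_1$ and a constant $C$ such that, for small $\varepsilon$, solutions of $\mathcal Pw=\mathcal Bw$ satisfy*
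$$\|w(\tau)\|_0\le Ce^{\mu(\tau-\tau')}\|w(\tau')\|_0\qquad(\tau'\le\tau,\quad\varepsilon\tau',\varepsilon\tau\in I).$$

*Proof.* Fix a chain. For small $\xi$, let $\tilde\lambda_p(\xi)$ and $\tilde{\mathbf e}_p(\xi)$ be the smooth eigenvalue and unit eigenvector of $P(\xi_p+\xi)$ that continue $\lambda_p$ and $\mathbf e_p$. Let $\psi$ be smooth and supported in $|\xi|<r$, with $r$ small. Define
$$\hat w_p(\tau,\eta)=e^{i\lambda_p\tau/\varepsilon}\,\psi(\varepsilon\eta)\,\tilde{\mathbf e}_p(\varepsilon\eta)^*\,\hat w(\tau,\eta+\xi_p/\varepsilon).$$
Apply the same operation to $\mathcal Pw=\mathcal Bw$ and use (7). The left side becomes $(\partial_\tau+ih_p(D))w_p$, with
$$h_p(\eta)=\big(\tilde\lambda_p(\varepsilon\eta)-\lambda_p\big)/\varepsilon.$$

On the right, the input frequency lies within $2r$ of $\xi_p\mp k$. Split the input into its component along $\tilde{\mathbf e}_{p\mp1}$, if that index belongs to the chain, and the rest. By simplicity of the eigenvalues and maximality of the chain, the rest is nonresonant for small $r$. We remove it by (8). This replaces $w_p$ by $\tilde w_p=w_p+O(\varepsilon)w$, which still has Fourier support in $|\varepsilon\eta|\le r$.

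In the remaining terms, evaluate the smooth factor $\psi\tilde{\mathbf e}_p^*$ at the shifted input frequency instead of the shifted output frequency, and drop the indicator in (7). Both changes cost $O(\varepsilon)$. The time oscillations cancel, since $\lambda_p\mp\omega=\lambda_{p\mp1}$. We obtain, in $\mathcal X_0$,
$$(\partial_\tau+ih_p(D))\tilde w_p=a\,q_p^+(\varepsilon D)\tilde w_{p-1}+\bar a\,q_p^-(\varepsilon D)\tilde w_{p+1}+O(\varepsilon)w. \tag{16}$$
Here $a=a(\varepsilon\tau,X)$ and $q_p^\pm(\xi)=\tilde{\mathbf e}_p(\xi)^*B_\pm(\xi_{p\mp1}+\xi)\tilde{\mathbf e}_{p\mp1}(\xi)$.

Extend these symbols to $\mathbb R^d$ by cutting off $\tilde\lambda_p(\xi)-\lambda_p-v_p\cdot\xi$ and $q_p^\pm(\xi)-q_p^\pm(0)$ between $|\xi|=r$ and $|\xi|=2r$. Then $\nabla h_p-v_p=O(r)$, and the higher derivatives of $h_p$ tend to zero with $\varepsilon$. The coupling in (16) is $V+E(\tau)$, where $V$ is the potential of $a(T_1)$. The operator $E$ obeys the kernel bound of Proposition 5 with constant $C(r+|\varepsilon\tau-T_1|)+C_r\varepsilon$.

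By Proposition 4, we can therefore choose $r$ and $I$, depending on the chain but not on $\psi$, so that Proposition 5 applies for small $\varepsilon$. Duhamel's formula gives
$$\|w_p(\tau)\|_0\le Ce^{\mu(\tau-\tau')}\|w(\tau')\|_0+C\varepsilon\|w(\tau)\|_0+C\varepsilon\int_{\tau'}^\tau e^{\mu(\tau-s)}\|w(s)\|_0\,ds. \tag{17}$$

Each point $(\lambda_p,\xi_p)\in\mathcal R$ has a neighborhood in $\mathbb R^{1+d}$ that lies over $|\xi-\xi_p|<r$ and meets $\mathcal C$ in a single branch. Cover $\mathcal R$ by finitely many of these, and intersect the corresponding intervals $I$. Take smooth functions $\chi^j$ supported in these neighborhoods, with sum $1$ near $\mathcal R$.

Each $\chi^j(P(\varepsilon D),\varepsilon D)w$ is, up to a modulation and a unit eigenvector, a function $w_p$ as above. So it obeys (17). The remainder of $w$ is $\Psi w$, with $\Psi$ as in Lemma 3. Since $\mathcal P(\Psi w-\varepsilon\mathcal Nw)=O(\varepsilon)w$, it also obeys (17). Sum the pieces and apply Gronwall's lemma, using $\varepsilon(\tau-\tau')\le T_0$. ∎

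## 7. Proof of Theorem 1(i)

**The expansion.** Seek $W_a=W_0+\varepsilon W_1+\varepsilon^2W_2$, where $W_1,W_2$ are real trigonometric polynomials in $\theta$ with Schwartz coefficients depending on $(\varepsilon\tau,X)$. On the $p$-th harmonic,
$$\mathcal P=\tfrac i\varepsilon\big(P(pk)-p\omega\big)+P'(pk)\cdot\nabla+\varepsilon\big(\partial_T+\tfrac i2P''(pk)[D,D]\big)+O(\varepsilon^2).$$
The equations at orders $1$ and $\varepsilon$ involve only $|p|\le3$. By (H2), $P(pk)-p\omega$ is invertible for $p=0,\pm2,\pm3$. For $p=1$, the solvability condition at order $1$ is $\mathbf e^*P'(k)\mathbf e=0$, which holds because $c=0$. At order $\varepsilon$, by the second-order perturbation formula for a simple eigenvalue, it is (3) with
$$\varkappa=|\mathbf e|^{-2}\mathbf e^*\big(2Q(k,0)[\mathbf e,\mathbf f_0]+2Q(-k,2k)[\bar{\mathbf e},\mathbf f_2]+3F_3(k,k,-k)[\mathbf e,\mathbf e,\bar{\mathbf e}]\big),$$
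where
$$iP(0)\mathbf f_0=2Q(k,-k)[\mathbf e,\bar{\mathbf e}],\qquad i(P(2k)-2\omega)\mathbf f_2=Q(k,k)[\mathbf e,\mathbf e].$$
So $W_a$ exists and solves (6) up to $O(\varepsilon^2)$ in every $\mathcal X_s$.

Write $W=W_a+\varepsilon Z$. Then
$$\mathcal PZ=\mathcal BZ+\varepsilon\mathcal AZ+\varepsilon\mathcal E+\varepsilon Q(Z,Z)+\varepsilon^2\mathcal G(Z). \tag{18}$$
In every $\mathcal X_s$, the linear operator $\mathcal A$, the source $\mathcal E$ and the datum $Z(0)$ are uniformly bounded, and $\mathcal G$ is a polynomial with bounded coefficients. Since $Z(0)$ is not small, the term $\varepsilon Q(Z,Z)$ needs a further argument.

**A linear approximation.** Choose $r_0>0$ such that all wave vectors in $\mathcal R$ are at distance at least $2r_0$ from $k\mathbb Z$. Let $\Pi$ be the Fourier projection onto $\{\operatorname{dist}(\varepsilon\eta,k\mathbb Z)\le r_0\}$. Then
$$\|(1-\Pi)f\|_0\le C_s\varepsilon^s\|f\|_s. \tag{19}$$
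If $\mathcal PZ=\Pi\mathcal BZ$, Lemma 3 gives $\mathcal P(Z-\varepsilon\mathcal NZ)=O(\varepsilon)Z$. By Gronwall's lemma,
$$\text{the flow of }\ \mathcal PZ=\Pi\mathcal BZ\ \text{ is uniformly bounded on each }\mathcal X_s\text{ for }\tau\le T_0/\varepsilon. \tag{20}$$
Let $Z_1$ solve
$$\mathcal PZ_1=\Pi\mathcal BZ_1+\varepsilon\mathcal AZ_1+\varepsilon\mathcal E,\qquad Z_1(0)=Z(0).$$
By (20), $\|Z_1\|_2\le C$. For large $N$, put $Z^N=\mathbf 1_{\Omega\le N}(D)Z_1$. Then $\|Z_1-Z^N\|_0\le CN^{-2}$ and $\|\mathcal PZ^N\|_0\le C$.

The frequencies $\xi$ of $Z^N$ lie within $\varepsilon N$ of $\{pk:|p|\le N\}$. For two such frequencies $\xi',\xi''$, consider the symbol
$$\sum_{\lambda,\lambda',\lambda''}\frac{\pi_\lambda(\xi'+\xi'')\,Q(\xi',\xi'')[\pi_{\lambda'}(\xi')\,\cdot\,,\pi_{\lambda''}(\xi'')\,\cdot\,]}{i(\lambda-\lambda'-\lambda'')}.$$
By (H2), it is bounded by a constant $C_N$ once $\varepsilon$ is small. The associated bilinear operator $\mathcal M$ satisfies, in $\mathcal X_0$,
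$$\mathcal P\big(\varepsilon^2\mathcal M(Z^N,Z^N)\big)=\varepsilon Q(Z^N,Z^N)+O(C_N\varepsilon^2).$$

**Closing the estimate.** Let $Z_2=Z-Z_1-\varepsilon^2\mathcal M(Z^N,Z^N)$, so that $\|Z_2(0)\|_0\le C_N\varepsilon^2$. As long as $\|Z_2\|_0\le1$, (18) and (19) give
$$\|(\mathcal P-\mathcal B)Z_2\|_0\le C\varepsilon\big(\|Z_2\|_0+N^{-2}\big)+C_N\varepsilon^2,$$
with $C$ independent of $N$.

Cover $[0,T_0]$ by finitely many intervals from Proposition 6, with $\mu=0$. The flow of $\mathcal Pw=\mathcal Bw$ is then uniformly bounded for $\tau\le T_0/\varepsilon$. Gronwall's lemma gives
$$\|Z_2\|_0\le C'(N^{-2}+C_N\varepsilon).$$
Choose $N$, and then $\varepsilon_0$, to make this at most $1/2$. The solution therefore continues to $\tau=T_0/\varepsilon$, with $\|W-W_0\|_0\le C\varepsilon$. Since $u=\varepsilon W$, this is the claimed estimate.

If only $a_0$ is stable, use the single interval given by Proposition 6 at $T_1=0$. ∎

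## 8. Proof of Theorem 1(ii)

By Proposition 4, $a_0$ has a Schwartz trapped mode $\varphi$ on some $X_0+Y$, whose exponent $z$ has maximal real part $\sigma>0$. Proposition 6 applies at $T_1=0$ with every $\mu>\sigma$. We work on $0\le\tau\le\varepsilon^{-1/2}$, with $b$ fixed.

**A reference solution.** Solve (18) with $\mathcal B$ replaced by $\Pi\mathcal B$, and with the same datum. All other terms on the right carry a factor $\varepsilon$. So by (20), for each $s$ and small $\varepsilon$, the solution $Z^\sharp$ stays bounded in $\mathcal X_s$ on our time interval. The function $W^\sharp=W_a+\varepsilon Z^\sharp$ has exactly the data (2), and $\|W^\sharp-W_0\|_0\le C\varepsilon$. By (19), it solves (6) up to $O(\varepsilon^s)$ in $\mathcal X_0$, for every $s$.

**A growing wave.** Write $X=y+X'$ with $y\in Y$ and $X'\in Y^\perp$. Let $\rho=\varepsilon^{1/3}$, and take $\chi\in C_c^\infty(Y^\perp)$ with $\chi(0)=1$. Define
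$$\Phi_p(X)=\varphi_p(X_0+y)\,\chi\Big(\frac{X'-X_0}\rho\Big),\qquad\theta_p=\frac{\xi_p\cdot X-\lambda_p\tau}\varepsilon,\qquad w^0=e^{z\tau}\sum_{p=0}^\ell\Phi_p\mathbf e_pe^{i\theta_p}.$$

If $H$ ranges over a bounded subset of $\mathcal S$, then $H(y,(X'-X_0)/\rho)$ is bounded in $\mathcal X_0$. Indeed, its Fourier transform is $O\big(\rho^{\dim Y^\perp}\langle(\eta_Y,\rho\eta_{Y^\perp})\rangle^{-d-1}\big)$. So in $\mathcal X_0$ we have $\Phi=O(1)$, each derivative costs at most $\rho^{-1}$, and $(a_0(X)-a_0(X_0+y))\Phi=O(\rho)$.

Extend the progression $(\lambda_p,\xi_p)$ beyond the chain, with $\Phi_p=0$ there. Taylor expansion, with $\varepsilon\rho^{-2}=\rho$ and $\varepsilon\tau\le\rho$, gives
$$(\mathcal P-\mathcal B)w^0=e^{z\tau}\sum_{p=-1}^{\ell+1}H_pe^{i\theta_p}+O(\rho e^{\sigma\tau}),$$
$$H_p=(z+P'(\xi_p)\cdot\nabla)\Phi_p\mathbf e_p-a_0\Phi_{p-1}B_+(\xi_{p-1})\mathbf e_{p-1}-\bar a_0\Phi_{p+1}B_-(\xi_{p+1})\mathbf e_{p+1}.$$
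For $0\le p\le\ell$ we have $\mathbf e_p^*P'(\xi_p)\mathbf e_p=v_p\in Y$. The equation for $\varphi$ therefore gives $\mathbf e_p^*H_p=O(\rho)$.

Let $H_p^\perp=O(\rho^{-1})$ be the part of $H_p$ orthogonal to $\ker(P(\xi_p)-\lambda_p)$. This kernel is trivial for $p=-1$ and $p=\ell+1$. Set
$$w^1=w^0-\varepsilon e^{z\tau}\sum_p\big(i(P(\xi_p)-\lambda_p)\big)^{-1}H_p^\perp e^{i\theta_p}.$$
Then
$$\|w^1\|_0\le C_1e^{\sigma\tau},\qquad\|w^1-w^0\|_0+\|(\mathcal P-\mathcal B)w^1\|_0\le C\rho e^{\sigma\tau}. \tag{21}$$

**Nonlinear growth.** We use the standard instability bootstrap (compare [G]). Fix an integer $N\ge1$ and a real number $\alpha$. Let $W=W^\sharp+w$ solve (6), with $w(0)=\varepsilon^N\operatorname{Re}(e^{i\alpha}w^0(0))$. While $\|w\|_0\le1$,
$$\|(\mathcal P-\mathcal B)w-Q(w,w)\|_0\le C_{N,b}\big(\varepsilon\|w\|_0+\varepsilon^{N+1}\big).$$

Put $A(\tau)=\varepsilon^Ne^{\sigma\tau}$. Consider times up to which $A\le1$ and $\|w\|_0\le2C_1A\le1$. In Duhamel's formula, apply Proposition 6 with $\mu=3\sigma/2$ to $Q(w,w)$. Apply it with $\mu=\sigma(1+\frac1{6N})$ to all other errors, including those in (21). For this second value, $e^{(\mu-\sigma)\tau}\le\varepsilon^{-1/6}$. We obtain
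$$\|w-\varepsilon^N\operatorname{Re}(e^{i\alpha}w^1)\|_0\le C_2A^2+C_{N,b}\,\varepsilon^{1/6}A. \tag{22}$$
The constants $C_1,C_2$ do not depend on $N$, $b$ or $\alpha$. So there is a small $A_0>0$, also independent of them, such that for small $\varepsilon$ the solution exists and (22) holds until $A=2A_0$.

Define $\tau_1=O(N|\log\varepsilon|)$ by $A(\tau_1)=A_0$. Fix $X_*\in X_0+Y$ with $c_2=|\varphi(X_*)|>0$. By Parseval's identity, $|\sum_p\varphi_p(X_*)\mathbf e_pe^{ip\theta_*}|\ge c_2$ for some $\theta_*$. Since $\beta\ne0$, some point within distance $O(\varepsilon)$ of $(\tau_1,X_*)$ has $\theta\equiv\theta_*$ modulo $2\pi$. Choose $\alpha$ so that $|\operatorname{Re}(e^{i\alpha}w^0)|\ge|w^0|/\sqrt2$ at that point. There,
$$|W-W_0|\ge c_2A_0/\sqrt2-CC_2A_0^2-o(1)>c_*:=c_2A_0/2,$$
provided $A_0$ was chosen small enough.

**Generic data.** The initial value of $W$ is of the form (2), with $b$ replaced by
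$$b_\varepsilon=b+\tfrac12\varepsilon^{N-1}e^{i\alpha}w^0(0)e^{-ik\cdot X/\varepsilon}.$$
A Schwartz seminorm of $b_\varepsilon-b$ involving $l$ derivatives is $O(\varepsilon^{N-1-l})$.

Let $O_j$ be the set of $b$ for which $\|W(\tau)-W_0(\tau)\|_{L^\infty}>c_*$ for some $\varepsilon<1/j$ and some $\tau\le\min(|\log\varepsilon|^2,T_0/\varepsilon)$ in the lifespan. It is open, by continuous dependence on the data. It is dense, by the construction above, because $N$ is arbitrary and $c_*$ depends on neither $N$ nor $b$. By Baire's theorem, $\bigcap_jO_j$ is the required dense $G_\delta$. ∎

## 9. Proof of Theorem 2

**(a)** Put $s_p=|v_p|$. A trapped mode is the same as a nonzero bounded solution of
$$s_0\varphi_0'=z\varphi_0-q_0^-\bar f\varphi_1,\qquad s_1\varphi_1'=-z\varphi_1+q_1^+f\varphi_0,\qquad\varphi_1(-\infty)=\varphi_0(+\infty)=0.$$
The coefficient matrix is a constant diagonal matrix plus an integrable one. By Levinson's theorem, at each end of the line there is a basis of solutions of the form $e^{zy/s_0}((1,0)+o(1))$ and $e^{-zy/s_1}((0,1)+o(1))$. The condition at $-\infty$ selects the multiples of
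$$e^{zy/s_0}\big(J_0,\ q_1^+J_1/s_1\big),\qquad\zeta=z/s_0+z/s_1 .$$
At $+\infty$, this solution has coefficient $\Delta(\zeta)$ on the first basis element. So it is a trapped mode exactly when $\Delta(\zeta)=0$.

**(b)** If $g\le0$, then $(|J_0|^2+g|J_1|^2)'=-2g\operatorname{Re}\zeta\,|J_1|^2\ge0$, so $|\Delta|\ge1$.

For general $g\ne0$, the ratio $S=J_1/J_0$ solves $S'=-\zeta S+f+g\bar fS^2$. Hence $|S|'\le|f|(1+|g||S|^2)$. If $\mathrm{Area}<\pi/2$, this gives $|g|^{1/2}|S|\le\tan(\mathrm{Area})$. So $J_0$ never vanishes, and $\Delta=\exp(-g\int\bar fS)\ne0$.

**(c)** The phase of $f$ only shifts $\operatorname{Im}\zeta$, so assume $f\ge0$. For real $\zeta\ge0$, the polar angle $\vartheta$ of $(J_0,\sqrt gJ_1)$ solves
$$\vartheta'=\sqrt g\,f-\zeta\sin\vartheta\cos\vartheta,\qquad\vartheta(-\infty)=0.$$
For $\zeta>0$ we have $(J_0,J_1)\to(\Delta,0)$ at $+\infty$, locally uniformly in $\zeta$. Suppose $\Delta$ has no positive zero. Then $\vartheta(+\infty)\in\pi\mathbb Z$ is continuous in $\zeta>0$, hence constant.

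For large $\zeta$ we have $0\le\vartheta\le\pi/4$, so the constant is $0$. At $\zeta=0$ we have $\vartheta(+\infty)=\mathrm{Area}>\pi/2$. So for small $\zeta>0$, $\vartheta$ exceeds $\pi/2$ somewhere. It cannot return below $\pi/2$, since $\vartheta'\ge0$ when $\vartheta\in[\pi/2,\pi]$. This is a contradiction.

**(d)** The Volterra series for (5) shows that $\Delta$ is jointly continuous in $\zeta$ and $f\in L^1$, smooth in $f$, and holomorphic in $\operatorname{Re}\zeta>0$. It tends to $1$ as $\zeta\to+\infty$. By Hurwitz's theorem, the unstable envelopes form an open set. It suffices to show that every marginal envelope lies on its boundary.

Let $\Delta(\zeta_0)=0$ with $\zeta_0$ imaginary. By (b), $g>0$. In the variables $(J_0,\sqrt g\,e^{\zeta_0y}J_1)$, the coefficient matrix of (5) lies in the plane $\mathfrak p$ of off-diagonal elements of $\mathfrak{su}(2)$. Let $U(y)\in SU(2)$ be the fundamental matrix with $U(-\infty)=1$. Then $U_{11}(+\infty)=\Delta(\zeta_0)=0$.

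Variations of $f$ by test functions give the variations $U(+\infty)\int U^{-1}HU\,dy$ of $U(+\infty)$, where $H$ is an arbitrary $\mathfrak p$-valued test function. Suppose these do not fill the tangent space. Then all the planes $U(y)^{-1}\mathfrak p\,U(y)$ equal $\mathfrak p$. By continuity $U(y)$ is diagonal for all $y$, which contradicts $U_{11}(+\infty)=0$.

The map $U\mapsto U_{11}\in\mathbb C$ is a submersion at its zeros. So there are test functions $f_1,f_2$ such that
$$(t_1,t_2)\mapsto\Delta(\zeta_0;\,f+t_1f_1+t_2f_2)$$
is a local diffeomorphism from $\mathbb R^2$ to $\mathbb C$ at $0$. By degree theory, this zero persists when $\zeta_0$ is moved slightly into the right half-plane. Extending $f_1,f_2$ to $\mathbb R^d$ gives unstable envelopes arbitrarily close to $a$. ∎

## 10. Two Hamiltonian examples

A Klein–Gordon equation takes the form (1) in the variables $(\sqrt{M^2+|D|^2}\,\phi,\ \partial_t\phi)$. In both examples the carrier lies on the branch $\omega=\sqrt{M^2+|k|^2}$, and $a$ is the envelope of $\phi$.

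Hypothesis (H1) holds because $\omega>|k|$ and $\omega>2m$. Each condition in (H2) is the nonvanishing of an analytic function of $|k|$, and holds at $k=0$. So (H2) holds outside a countable set of values of $|k|$, which we exclude. In both examples, substituting modulated waves into the linearized equations gives, for a pair,
$$q_1^+q_0^-=-1/(\lambda_0\lambda_1). \tag{23}$$

### Raman scattering: every pulse is stable

Let $d=1$, $0<m<M$, $M\ne2m$ and $\omega>M+m$. Consider
$$\partial_t^2\phi-\partial_x^2\phi+M^2\phi=2\phi\psi,\qquad\partial_t^2\psi+m^2\psi=\phi^2 .$$
Up to conjugation, each resonance joins a $\psi$-wave of frequency $\pm m$ to a $\phi$-wave of frequency $\omega\pm m$. A longer chain would require $2|k|\le k_++k_-$, where $k_\pm=\sqrt{(\omega\pm m)^2-M^2}$. Strict concavity excludes this, so all chains are pairs. The group speed of a $\phi$-wave increases strictly with its frequency, so (H3) holds.

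For the frequencies $(m,\omega+m)$, the product (23) is negative, so there is no trapped mode. For $(-m,\omega-m)$ it is positive, so this resonance is unstable for plane waves. But both of its waves are slower than the carrier, so the pair escapes.

Hence **the NLS approximation holds for every Schwartz solution of (3), of any size, on every interval $[0,T_0]$ on which it exists.**

### Parametric decay: a sharp threshold

Let $d\ge1$ and $M>2m>0$. Consider
$$\Box\phi+M^2\phi=\psi^2+\alpha\phi^3,\qquad\Box\psi+m^2\psi=2\phi\psi,\qquad\Box=\partial_t^2-\nabla^2 .$$
A Lorentz transformation takes $\beta$ to $(M,0)$. In that frame the only resonance is $2\sqrt{m^2+|\xi|^2}=M$. So the chains are the pairs $(-\lambda',-\xi')$, $(\lambda'',\xi'')$ of $\psi$-waves, with $\lambda',\lambda''>0$, $\lambda'+\lambda''=\omega$ and $\xi'+\xi''=k$.

Since $c=k/\omega$, we have $\lambda''v_1=-\lambda'v_0=\xi''-c\lambda''=:\mathbf p$. This vector ranges over the ellipsoid
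$$(\omega/M)^2|\mathbf p_\parallel|^2+|\mathbf p_\perp|^2=M^2/4-m^2,$$
where the components are taken relative to $k$. Thus (H3) and (H4) hold, every pair is trapping, and $g=|\mathbf p|^{-2}$ by (23).

By Theorem 2, an envelope is stable if
$$\sup_{X,\,\mathbf p}\int_{\mathbb R}|a(X+s\mathbf p)|\,ds<\frac\pi2 .$$
A nonnegative envelope is unstable if this supremum exceeds $\pi/2$.

For $d=1$ and $\alpha>0$, equation (3) is
$$2i\omega\,\partial_Ta+(M/\omega)^2\partial_X^2a+3\alpha|a|^2a=0.$$
Its solitons have affine phase and, up to translation, modulus $(M/\omega)\sqrt{2/(3\alpha)}\;B\operatorname{sech}(BX)$ with $B>0$. They all have the same area,
$$\pi\sqrt{\frac{8}{3\alpha(M^2-4m^2)}} .$$
Therefore **if $3\alpha(M^2-4m^2)>32$, the approximation holds for every soliton on every interval $[0,T_0]$. If $3\alpha(M^2-4m^2)<32$, it fails for every soliton and generic $b$.**

The word "generic" cannot be dropped from Theorem 1(ii). In this example $\psi\equiv0$ is invariant, and on that subspace the equation is cubic, so the approximation holds there.
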